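\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\mmd}{\mathsf{MMD}}
\newcommand{\dissip}{\mathsf{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
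\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Optimal constants and rates for Coulomb discrepancies]{Optimal PL constants and decay rates for Coulomb discrepancies at every density ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the squared Coulomb Maximum Mean Discrepancy (MMD) on $\T^d$ and its Wasserstein gradient flow, for a target density with essential bounds $0<m\le M<\infty$. Chodron de Courcel and Rosenzweig proved a global Polyak--\L{}ojasiewicz (PL) inequality when $M/m<d/(d-1)$, and decay with any exponent below $2m/3$ in general. They asked for the optimal constants and rates.

First, we compute the best PL constant exactly, as a function of $(d,m,M)$, with no restriction on $M/m$. It is attained by a two-phase target and a source with a spherical surface layer. For large $M/m$, it has order $m/\log(M/m)$ if $d=2$ and $m(m/M)^{1-2/d}$ if $d\ge3$.

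Second, for each individual target, we determine up to constant factors the largest fraction of the initial squared MMD that can remain at time $t$. It is $e^{-2mt}$ if $d=1$, $(1+mt)e^{-2mt}$ if $d=2$, and $e^{-(1+2/d)mt}$ if $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting and variational structure}

Let $\T^d=\R^d/\mathbb Z^d$, and let $\g$ solve $-\Delta\g=\delta_0-1$. Throughout the paper, the target $\mu$ is a probability density with
\begin{equation}\label{eq:bounds}
m:=\essinf_{\T^d}\mu>0,\qquad M:=\esssup_{\T^d}\mu<\infty.
\end{equation}
Thus either $m=M=1$ or $0<m<1<M$, and we call such pairs $(m,M)$ \emph{admissible}. A source $\rho\in\Pc(\T^d)$ generates the potential $h:=\g*(\rho-\mu)$ and the field $E:=-\nabla h$. Its energy and dissipation are
\begin{equation}
F_\mu(\rho):=\mmd^2(\rho,\mu)=\frac12\|\rho-\mu\|_{\dot H^{-1}}^2=\frac12\int_{\T^d}|\nabla h|^2\,dx,
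\qquad
\dissip(\rho\mid\mu):=\int_{\T^d}|\nabla h|^2\,d\rho.
\end{equation}
The dissipation is well defined if $h\in C^1$, for instance if $\rho$ is bounded. For a general source of finite energy, its role is played by the square of the metric slope
\begin{equation}
|\partial F_\mu|(\rho):=\limsup_{W_2(\rho',\rho)\to0}\frac{(F_\mu(\rho)-F_\mu(\rho'))_+}{W_2(\rho,\rho')}.
\end{equation}
The Wasserstein gradient flow of $F_\mu$ is
\begin{equation}\label{eq:PDE}
\partial_t\rho_t+\dv(\rho_tE_t)=0,\qquad E_t=-\nabla\g*(\rho_t-\mu).
\end{equation}
By a \emph{solution} we always mean one furnished by the following result of Chodron de Courcel and Rosenzweig \cite[Theorem~1.2, Sections~2.1 and~3.2]{CR}.

\begin{prop}[The Cauchy problem, \cite{CR}]\label{prop:cauchy}
Every $\rho_0\in\Pc(\T^d)$ is the initial value of a narrowly continuous global weak solution of \eqref{eq:PDE} with the following properties.
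\begin{enumerate}
\item[(a)] For $t>0$, one has $\|\rho_t\|_{L^\infty}\le M/(1-e^{-Mt})$. If $\rho_0$ is bounded, then $\|\rho_t\|_{L^\infty}\le\max\{\|\rho_0\|_{L^\infty},M\}$.
\item[(b)] The function $t\mapsto F_\mu(\rho_t)$ is locally Lipschitz on $(0,\infty)$, with derivative $-\dissip(\rho_t\mid\mu)$ almost everywhere.
\item[(c)] If $F_\mu(\rho_0)<\infty$, then $F_\mu(\rho_t)\to F_\mu(\rho_0)$ as $t\downarrow0$, and $W_2^2(\rho_0,\rho_t)\le t\,(F_\mu(\rho_0)-F_\mu(\rho_t))$.
\end{enumerate}
\end{prop}

We measure relaxation by the worst-case contraction factor
\begin{equation}
\Gamma_\mu(t):=\sup\left\{\frac{F_\mu(\rho_t)}{F_\mu(\rho_0)}:\ \rho\text{ is a solution with }0<F_\mu(\rho_0)<\infty\right\}.
\end{equation}
For small $t$, this factor is governed by the best constant $c$ in the global Polyak--\L{}ojasiewicz (PL) inequality $|\partial F_\mu|^2\ge cF_\mu$. If $\rho\ge m$, then trivially $\dissip(\rho\mid\mu)\ge2mF_\mu(\rho)$. The difficulty, for both small and large $t$, comes from sources with vacuum, where the field carries energy but dissipates none.

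\subsection{Literature review}

Boufad\`ene and Vialard \cite{BV} proved exponential convergence on closed manifolds for positive H\"older sources and targets. Chizat, Colombo, Colombo, and Fern\'andez-Real \cite{CCCF} treated bounded densities on the torus. They showed that a positive target fills the holes of the source exponentially fast, and deduced exponential decay without a lower bound on $\rho_0$. More recently, Lee and Ghosal \cite{LG} used relaxation estimates for positive smooth data to obtain uniform-in-time particle approximations.

The closest work to ours is \cite{CR}. Theorem~1.3 there states that
\begin{equation}\label{eq:CR}
|\partial F_\mu|^2(\rho)\ge2\Big(m-\frac{d-1}{d}M\Big)F_\mu(\rho)
\end{equation}
for every source of finite energy. When $d\ge2$, this has content only for $M/m<d/(d-1)$, and in that range it gives an exponential bound on $\Gamma_\mu$. For larger ratios, \cite[Theorem~1.7]{CR} gives $F_\mu(\rho_t)=O(e^{-\gamma t})$ for each $\gamma<2m/3$, with a prefactor that is not proportional to $F_\mu(\rho_0)$. Moreover, \cite[Proposition~1.11]{CR} shows that a PL constant cannot depend on $d\ge2$ and $m$ alone. The sharpness of \eqref{eq:CR} and the optimal decay rate are posed as open problems in \cite[Section~7]{CR}.

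\subsection{Our contributions}

Set
\begin{equation}
p:=1+\frac2d,\qquad\alpha:=3-p=\frac{2(d-1)}d,
\end{equation}
and define
\begin{equation}\label{eq:kappa}
\kappa=\kappa_d(m,M):=\min_{m\le\ell\le M}\frac{p\,\ell^3}{3H(\ell)}>0,
\qquad
H(\ell):=\ell^2+2\int_\ell^M\Big(\frac{\ell-m}{s-m}\Big)^{p}s\,ds.
\end{equation}

\begin{thm}[Optimal PL inequality]\label{thm:PL}
Let $d\ge1$ and let $\mu$ satisfy \eqref{eq:bounds}. Every $\rho\in\Pc(\T^d)$ of finite energy satisfies
\begin{equation}\label{eq:PL}
|\partial F_\mu|^2(\rho)\ge2\kappa_d(m,M)\,F_\mu(\rho).
\end{equation}
If $\g*(\rho-\mu)\in C^1(\T^d)$, then also
\begin{equation}\label{eq:PL-int}
\dissip(\rho\mid\mu)\ge2\kappa_d(m,M)\,F_\mu(\rho).
\end{equation}
For every $d$ and every admissible $(m,M)$, there are a target $\mu_*$ with these essential bounds and a finite-energy source $\rho_*\ne\mu_*$ for which \eqref{eq:PL} is an equality.
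\end{thm}

\begin{remark}[Size of the constant]\label{rem:size}
By Lemma~\ref{lem:kappa} below, $\kappa_1(m,M)=m$, while for $d\ge2$,
\begin{equation}\label{eq:kappa-ell}
\kappa_d(m,M)=m-\frac23\cdot\frac{d-1}{d}\,\ell,
\end{equation}
where $\ell\in[m,M]$ is a minimizer in \eqref{eq:kappa}. Hence \eqref{eq:PL} strictly improves \eqref{eq:CR} for every $d\ge2$ and every $(m,M)$. For $d\ge2$ and $M/m\to\infty$,
\begin{equation}\label{eq:asymp}
\frac{m}{\kappa_d(m,M)}=\frac29\,p^{2/d}\alpha^{\alpha}\int_1^{M/m}s^{-2/d}\,ds+O_d(1).
\end{equation}
This is the exact rate of the degeneration detected in \cite[Proposition~1.11]{CR}.
\end{remark}

\begin{cor}[Optimal instantaneous contraction]\label{cor:short}
Under \eqref{eq:bounds}, one has $\Gamma_\mu(t)\le e^{-2\kappa t}$ for all $t\ge0$. For the extremal target, $\Gamma_{\mu_*}(t)=1-2\kappa t+o(t)$ as $t\downarrow0$.
\end{cor}

Over long times the flow does better than the PL inequality predicts, and the exponent no longer depends on $M$. Put
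\begin{equation}
\Xi_d(\tau):=\begin{cases}e^{-2\tau},&d=1,\\(1+\tau)e^{-2\tau},&d=2,\\e^{-(1+2/d)\tau},&d\ge3.\end{cases}
\end{equation}

\begin{thm}[Optimal decay rate for every target]\label{thm:rate}
There are constants $c=c(d)>0$ and $C=C(d,m,M)<\infty$ such that every target satisfying \eqref{eq:bounds} obeys
\begin{equation}\label{eq:rate}
c\,\Xi_d(mt)\le\Gamma_\mu(t)\le C\,\Xi_d(mt)\qquad\text{for all }t\ge0.
\end{equation}
Moreover, $F_\mu(\rho_t)\le C\,\Xi_d(mt)$ for all $t\ge1$ and all initial data $\rho_0\in\Pc(\T^d)$.
\end{thm}

In particular, the best exponent depends on the target only through $m$. Additional regularity or geometric structure of $\mu$ cannot improve it.

We briefly describe the proofs and the ideas they borrow. For Theorem~\ref{thm:PL}, we replace $h$ by its least majorant with Laplacian at most $\la$, and let $\la$ run from $0$ to $M$. This is the obstacle problem behind partial balayage and weak Hele-Shaw flow \cite{GS}. The energy becomes an integral of a single nonincreasing function of $\la$, and each $\la\ge m$ gives a lower bound on the dissipation in terms of that function. An explicit average of these bounds is sharp. The cubic functional below, its first variation, the use of the Hessian trace inequality, and the passage from \eqref{eq:PL-int} to \eqref{eq:PL} all come from \cite{CR}. The combination of the trace inequality with torsion functions goes back to Weinberger \cite{W}.

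The proof of Theorem~\ref{thm:rate} starts from the hole-filling and defect estimates of \cite{CCCF,CR}. We use Theorem~\ref{thm:PL} to localize them at a variable length scale whose squared $L^2$ norm is controlled by the initial energy. The borderline dimension $d=2$ requires a small gain of integrability, which we obtain from the commutator estimate of Rochberg--Weiss and Iwaniec--Sbordone \cite{RW,IS}.

\subsection{Organization of the paper}

Section~\ref{sec:PL} contains the proofs of Theorem~\ref{thm:PL} and Corollary~\ref{cor:short}. Section~\ref{sec:rate} is devoted to Theorem~\ref{thm:rate}, and Section~\ref{sec:open} lists some remaining questions. Integrals without a specified domain are over $\T^d$.

\section{The optimal PL constant}\label{sec:PL}

We first reduce the inequality to a problem about monotone functions of one variable. We then solve that problem and construct the extremal pair.

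\subsection{A family of obstacle problems}

\begin{prop}[Reduction to a monotone profile]\label{prop:profile}
Let $0<m\le M$, and let $h\in C^\infty(\T^d)$ satisfy $\Delta h\le M$. There is a nonincreasing function $T:(0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq:profile-energy}
\frac12\int|\nabla h|^2=\int_0^MsT(s)\,ds
\end{equation}
and, for every $\la\in[m,M]$,
\begin{equation}\label{eq:profile-diss}
\int(m-\Delta h)_+|\nabla h|^2\ge(\la-m)\la^2T(\la)+\int_0^\la(2m-\alpha s)\,sT(s)\,ds.
\end{equation}
\end{prop}

\begin{proof}
\underline{Step 1: the family.}
For $\la>0$, let $h_\la$ minimize $\frac12\int|\nabla v|^2+\la\int v$ among all $v\in H^1(\T^d)$ with $v\ge h$. By the classical regularity theory for a smooth obstacle \cite[Chapter~IV]{KS}, $h_\la\in W^{2,q}(\T^d)$ for every $q<\infty$. Moreover, $\Delta h_\la\le\la$, with equality on the open set
\[
K_\la:=\{h_\la>h\}.
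\]
Off $K_\la$, the nonnegative $C^1$ function $h_\la-h$ vanishes. So does its gradient, and hence so does its Hessian almost everywhere. Thus
\begin{equation}\label{eq:contact}
\nabla h_\la=\nabla h\ \text{ on }K_\la^c,\qquad\Delta h_\la=\la\mathbf 1_{K_\la}+(\Delta h)\mathbf 1_{K_\la^c}\ \text{ a.e.}
\end{equation}
In particular, $\|\Delta h_\la\|_{L^\infty}$ stays bounded for bounded $\la$. Also $K_\la^c\neq\emptyset$, because $\int\Delta h_\la=0$.

We claim that $h_\la\le v$ whenever $v\in H^2\cap C^0$ satisfies $v\ge h$ and $\Delta v\le\la$. Indeed, $\varphi:=(h_\la-v)_+$ vanishes off $K_\la$, so
\[
\int|\nabla\varphi|^2=\int\varphi\,(\Delta v-\la)\le0.
\]
Hence $\varphi$ is constant, and therefore zero. We apply this comparison to the constant $\max h$, to $h$ itself, and to convex combinations of members of the family. It shows that $h\le h_\la\le\max h$, that $h_\la=h$ for $\la\ge M$, and that $\la\mapsto h_\la(x)$ is nonincreasing and convex for each $x$.

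Fix $\la>0$ and put $v_\ep:=h_\la-h_{\la+\ep}$ for $\ep>0$. Convexity gives
\begin{equation}\label{eq:v-bound}
0\le v_\ep\le\ep\la^{-1}\osc h.
\end{equation}
It also shows that $u_\la:=\lim_{\ep\downarrow0}v_\ep/\ep$ exists pointwise and is nonincreasing in $\la$. The functions $v_\ep$, $\nabla v_\ep$, and $u_\la$ vanish off $K_\la$. We define
\[
T(\la):=\int u_\la.
\]
One may think of $T(\la)$ as the torsional rigidity of $K_\la$, although we do not need this. Since $K_{\la+\ep}\uparrow K_\la$ as $\ep\downarrow0$, \eqref{eq:contact} and \eqref{eq:v-bound} give
\begin{equation}\label{eq:H2}
h_{\la+\ep}\to h_\la\quad\text{in }H^2(\T^d).
\end{equation}

\step{Step 2: two derivatives.}
Set $\Ec(\la):=\int|\nabla h_\la|^2$ and $\Cc(\la):=\int\Delta h_\la\,|\nabla h_\la|^2$. For smooth $f$ and $v$, integration by parts and Bochner's formula yield
\[
\frac{d}{d\theta}\Big|_{\theta=0}\int\Delta(f+\theta v)\,|\nabla(f+\theta v)|^2=2\int v\,\big(|D^2f|^2-(\Delta f)^2\big).
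\]
By density, this persists in $W^{2,q}$ for $q>\max\{d,2\}$. With $f_\theta:=h_\la-\theta v_\ep$, we therefore have
\begin{align*}
\Ec(\la+\ep)-\Ec(\la)&=\int v_\ep\,(\Delta h_\la+\Delta h_{\la+\ep}),\\
\Cc(\la+\ep)-\Cc(\la)&=2\int_0^1\!\!\int v_\ep\,\big((\Delta f_\theta)^2-|D^2f_\theta|^2\big)\,dx\,d\theta.
\end{align*}
By \eqref{eq:v-bound}, both $\Ec$ and $\Cc$ are locally Lipschitz on $(0,\infty)$. Divide by $\ep$ and use \eqref{eq:H2}. On $K_\la$ we have $\Delta h_\la=\la$, and hence $|D^2h_\la|^2\ge\la^2/d$. The right derivatives thus satisfy
\[
\Ec'(\la)=2\la T(\la),\qquad\Cc'(\la)=2\int u_\la\big(\la^2-|D^2h_\la|^2\big)\le\alpha\la^2T(\la).
\]
Next, $\Ec(\la)=\int(\max h-h_\la)\Delta h_\la\le\la\osc h$ and $|\Cc(\la)|\le\|\Delta h_\la\|_{L^\infty}\Ec(\la)$, so both tend to zero with $\la$. Consequently,
\begin{equation}\label{eq:EC}
\Ec(\la)=2\int_0^\la sT(s)\,ds,\qquad\Cc(\la)\le\alpha\int_0^\la s^2T(s)\,ds.
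\end{equation}
Taking $\la=M$ proves \eqref{eq:profile-energy}.

\step{Step 3: the energy inside $K_\la$.}
We have $\int|\nabla v_\ep|^2=\int v_\ep(\Delta h_{\la+\ep}-\la)\le\ep\int v_\ep$. Therefore
\[
\la\int v_\ep=\int v_\ep\Delta h_\la=-\int_{K_\la}\nabla v_\ep\cdot\nabla h_\la\le\Big(\ep\int v_\ep\Big)^{1/2}\Big(\int_{K_\la}|\nabla h_\la|^2\Big)^{1/2}.
\]
Dividing by $\ep$ and letting $\ep\downarrow0$, we find
\begin{equation}\label{eq:inside}
\int_{K_\la}|\nabla h_\la|^2\ge\la^2T(\la).
\end{equation}

\step{Step 4: conclusion.}
By \eqref{eq:contact},
\[
\int(m-\Delta h)_+|\nabla h|^2\ge\int_{K_\la^c}(m-\Delta h_\la)|\nabla h_\la|^2=m\Ec(\la)-\Cc(\la)+(\la-m)\int_{K_\la}|\nabla h_\la|^2.
\]
For $\la\ge m$, inserting \eqref{eq:EC} and \eqref{eq:inside} gives \eqref{eq:profile-diss}.
\end{proof}

\subsection{The one-variable problem}

The next lemma supplies the weight with which we will average \eqref{eq:profile-diss}. It also justifies Remark~\ref{rem:size}.

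\begin{lemma}\label{lem:kappa}
If $d=1$, then $\kappa=m$. If $d\ge2$, then \eqref{eq:asymp} holds, and every minimizer $\ell$ in \eqref{eq:kappa} satisfies $\kappa=m-\alpha\ell/3$. If $d\ge2$ and $m<M$, then also $m<\ell<M$, and there is a decreasing $w\in C^1([\ell,M])$ such that
\begin{equation}\label{eq:w}
w(\ell)=1,\qquad w(M)=0,\qquad-\la(\la-m)w'(\la)+(2m-\alpha\la)w(\la)=2\kappa.
\end{equation}
\end{lemma}

\begin{proof}
If $m=M$, then $\kappa=pm/3=m-\alpha m/3$. Assume now that $m<M$, and put
\[
A(\la):=\int_\la^Ms(s-m)^{-p}\,ds,\qquad\text{so that}\qquad H(\la)=\la^2+2(\la-m)^pA(\la).
\]
Then $H'(\la)=2p(\la-m)^{p-1}A(\la)$. Since $(\la-m)^{p-1}A(\la)\to m/(p-1)$ as $\la\downarrow m$, the function $H$ is $C^1$ on $[m,M]$, with
\[
H(m)=m^2,\qquad H'(m)=(d+2)m,\qquad H'(M)=0.
\]

Let $d=1$. Extending the integral in $A$ to infinity gives $mH(\la)\le\la^3-(\la-m)^3\le\la^3$, with equality at $\la=m$. Hence $\kappa=m$.

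Let $d\ge2$. The logarithmic derivative of $\la^3/H(\la)$ equals $(1-d)/m<0$ at $m$ and $3/M>0$ at $M$. Thus $m<\ell<M$. Define
\[
w(\la):=2\kappa\la^{-2}(\la-m)^{p-1}A(\la)=\frac{\kappa H'(\la)}{p\la^2}.
\]
Clearly $w(M)=0$, and differentiation gives the equation in \eqref{eq:w}. The nonnegative function $p\la^3/3-\kappa H(\la)$ vanishes at $\ell$, and so does its derivative. The second fact says that $w(\ell)=1$. The first then reads $p\ell^3/3=\kappa\ell^2+(\ell-m)\ell^2$, that is, $\kappa=m-\alpha\ell/3$.

It follows that $2m-\alpha\la<2\kappa$ for $\la\ge\ell$. As $w\ge0$ and $\kappa>0$, the equation forces $w'<0$ at every point of $[\ell,M]$ where $w\le1$. Since $w(\ell)=1$, the function $w$ decreases on the whole interval.

For \eqref{eq:asymp}, homogeneity allows us to take $m=1$. Then $A(\la)=\int_{\la-1}^{M-1}(s^{1-p}+s^{-p})\,ds$. Uniformly for $M\ge2$ and $1\le\la\le M$, this gives
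\[
\frac{H(\la)}{\la^3}=\frac{2(\la-1)^p}{\la^3}\int_1^Ms^{-2/d}\,ds+O_d(1).
\]
The maximum of $(\la-1)^p/\la^3$ on $[1,\infty)$ is $p^p\alpha^\alpha/27$, attained at $\la=3/\alpha$. Multiplying by $3/p$ proves \eqref{eq:asymp}.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:PL}]
We begin with \eqref{eq:PL-int}. Mollifying $\rho$ and $\mu$ with the same kernel preserves the bounds $m\le\mu\le M$, and the mollified fields converge uniformly because $h\in C^1$. It is therefore enough to treat smooth $\rho\ge0$ and smooth $\mu$ with $m\le\mu\le M$. Then $\Delta h=\mu-\rho\le M$ and $\rho\ge(m-\Delta h)_+$. Hence $\dissip:=\dissip(\rho\mid\mu)$ dominates the right-hand side of \eqref{eq:profile-diss} for each $\la\in[m,M]$.

If $d=1$, then $\alpha=0$, and the choice $\la=M$ finishes the proof. Let $d\ge2$. We claim that
\begin{equation}\label{eq:averaged}
\dissip\ge\int_0^\ell(2m-\alpha s)\,sT(s)\,ds+2\kappa\int_\ell^MsT(s)\,ds.
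\end{equation}
When $m=M$, this follows from \eqref{eq:profile-diss} with $\la=\ell=M$. When $m<M$, we integrate \eqref{eq:profile-diss} against the probability measure $-w'(\la)\,d\la$ on $[\ell,M]$. By Fubini's theorem,
\[
\dissip\ge\int_0^\ell(2m-\alpha s)\,sT(s)\,ds+\int_\ell^M\big[-s(s-m)w'(s)+(2m-\alpha s)w(s)\big]\,sT(s)\,ds,
\]
which is \eqref{eq:averaged} by \eqref{eq:w}.

Now use \eqref{eq:profile-energy}, the identity $2m-2\kappa=2\alpha\ell/3$, and the monotonicity of $T$:
\[
\dissip-2\kappa F_\mu(\rho)\ge\alpha\int_0^\ell\Big(\frac{2\ell}3-s\Big)sT(s)\,ds\ge\alpha\,T\Big(\frac{2\ell}3\Big)\int_0^\ell\Big(\frac{2\ell}3-s\Big)s\,ds=0.
\]
This proves \eqref{eq:PL-int}.

To obtain \eqref{eq:PL}, we argue as in \cite{CR}. Let $0<F_\mu(\rho)<\infty$, and start a solution from $\rho$. Proposition~\ref{prop:cauchy} and \eqref{eq:PL-int} give
\begin{equation}\label{eq:contraction}
F_\mu(\rho_t)\le e^{-2\kappa t}F_\mu(\rho).
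\end{equation}
By Proposition~\ref{prop:cauchy}(c), $W_2(\rho,\rho_t)\to0$ as $t\downarrow0$, and
\[
\frac{(F_\mu(\rho)-F_\mu(\rho_t))^2}{W_2^2(\rho,\rho_t)}\ge\frac{F_\mu(\rho)-F_\mu(\rho_t)}t\ge\frac{1-e^{-2\kappa t}}tF_\mu(\rho).
\]
Letting $t\downarrow0$ yields \eqref{eq:PL}.
\end{proof}

\subsection{Sharpness of the constant}

The extremal target has a core of density $M$ inside a shell of density $m$. The extremal source is obtained by sweeping both onto the outer sphere.

\begin{proof}[Proof of the equality statement in Theorem~\ref{thm:PL}]
\underline{Step 1: choice of data.}
Let $\ell$ be a minimizer in \eqref{eq:kappa}, with $\ell=m$ if $d=1$. For small $R\in(0,1/4)$, choose $a\in[0,R)$ with $(M-m)a^d=(\ell-m)R^d$. Let $\mu_*=M$ on $B_a$ and $\mu_*=m$ on $B_R\setminus B_a$. Since $(m,M)$ is admissible and $R$ is small, $\mu_*$ extends to a probability density on $\T^d$ with essential bounds exactly $m$ and $M$.

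For $0<r\le R$, let $\bar\mu(r)$ be the mean of $\mu_*$ over $B_r$, and set $f(r):=r\bar\mu(r)/d$. Thus
\[
\bar\mu(r)=\min\{M,\ m+(\ell-m)(R/r)^d\},\qquad f(R)=\ell R/d.
\]
Define the probability measure
\[
\rho_*:=\mu_*\mathbf 1_{B_R^c}\,dx+f(R)\,\mathcal H^{d-1}|_{\partial B_R}.
\]
By Gauss's law, its potential is, up to a constant, the Lipschitz function $h$ equal to $-\int_{|x|}^Rf(r)\,dr$ in $B_R$ and to zero elsewhere.

\step{Step 2: the energy.}
Write $\sigma_d:=|\mathbb S^{d-1}|$ and $T_0:=\sigma_dR^{d+2}/(d^2(d+2))$. The set $\{r:\bar\mu(r)>s\}$ is an interval starting at $0$. Its length is $R$ for $s<\ell$, and $R\big(\frac{\ell-m}{s-m}\big)^{1/d}$ for $\ell<s<M$. The layer-cake formula gives
\[
2F_{\mu_*}(\rho_*)=\frac{\sigma_d}{d^2}\int_0^R\bar\mu(r)^2r^{d+1}\,dr=T_0H(\ell).
\]
Consequently,
\[
D_*:=\frac13\sigma_dR^{d-1}f(R)^3=\frac p3\ell^3T_0=2\kappa F_{\mu_*}(\rho_*).
\]

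\step{Step 3: the slope.}
It remains to show that $|\partial F_{\mu_*}|^2(\rho_*)\le D_*$. For $\tau>0$, define
\[
h^\tau(x):=-\int_{|x|}^R\min\Big\{f(r),\frac{R-r}\tau\Big\}\,dr\quad\text{in }B_R,\qquad h^\tau:=0\quad\text{elsewhere}.
\]
Then $0\le-h^\tau\le\dist(\cdot,\supp\rho_*)^2/(2\tau)$. The substitution $r=R-\tau y$ shows that, as $\tau\downarrow0$,
\[
\int|\nabla(h-h^\tau)|^2=\tau\sigma_d\int_0^{R/\tau}\big(f(R-\tau y)-y\big)_+^2(R-\tau y)^{d-1}\,dy=\tau(D_*+o(1)).
\]
Let $\rho'$ have finite energy, and put $\zeta:=\rho_*-\rho'$. Expanding the quadratic energy and using $\dot H^1$--$\dot H^{-1}$ duality, we get
\begin{align*}
F_{\mu_*}(\rho_*)-F_{\mu_*}(\rho')&=\int h^\tau\,d\zeta+\int(h-h^\tau)\,d\zeta-\frac12\|\zeta\|_{\dot H^{-1}}^2\\
&\le-\int h^\tau\,d\rho'+\frac12\int|\nabla(h-h^\tau)|^2
\le\frac{W_2^2(\rho_*,\rho')}{2\tau}+\frac\tau2(D_*+o(1)).
\end{align*}
The choice $\tau=W_2(\rho_*,\rho')/\sqrt{D_*}$ completes the proof.
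\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:short}]
The upper bound is \eqref{eq:contraction}. For the target $\mu_*$, start a solution from $\rho_*$ and let $\delta(t):=F_{\mu_*}(\rho_*)-F_{\mu_*}(\rho_t)$. The slope bound just proved and Proposition~\ref{prop:cauchy}(c) give $\delta(t)\le(\sqrt{D_*}+o(1))\sqrt{t\delta(t)}$. Hence $\delta(t)\le2\kappa tF_{\mu_*}(\rho_*)+o(t)$, which is the required lower bound on $\Gamma_{\mu_*}$.
\end{proof}

\section{The optimal decay rate}\label{sec:rate}

We prove the upper bounds of Theorem~\ref{thm:rate} in the first two subsections, and the lower bound in the third.

By Proposition~\ref{prop:cauchy}, the energy is nonincreasing and $F_\mu(\rho_1)\le C(M)$. Both upper bounds therefore follow from the estimate $F_\mu(\rho_{1+t})\le C\,\Xi_d(mt)F_\mu(\rho_1)$. For $d=1$, this is \eqref{eq:contraction}. In Sections~\ref{ssec:scale} and~\ref{ssec:upper} we thus take $d\ge2$, shift time by one, and assume that $E_0\not\equiv0$ and
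\begin{equation}\label{eq:standing}
0\le\rho_t\le\Lambda:=\frac M{1-e^{-M}},\qquad\|E_t\|_{L^2}\le e^{-\kappa t}\|E_0\|_{L^2}\qquad(t\ge0).
\end{equation}
Constants depend only on $(d,m,M)$, and functions on $\T^d$ are identified with their periodic extensions.

Let $\Pi:=\nabla\Delta^{-1}\dv$ be the orthogonal projection onto gradient fields. Equation \eqref{eq:PDE} reads
\begin{equation}\label{eq:E}
\partial_tE=-\Pi(\rho E),
\end{equation}
so $t\mapsto E_t$ is Lipschitz with values in every $L^q$, $q<\infty$. The quantity to be controlled is the defect $z_t:=(m-\rho_t)_+$, since
\begin{equation}\label{eq:defective}
\frac d{dt}F_\mu(\rho_t)\le-2mF_\mu(\rho_t)+\int z_t|E_t|^2.
\end{equation}

\subsection{A length scale adapted to the solution}\label{ssec:scale}

We need two local facts. First, for every $x$ and every $s>0$,
\begin{equation}\label{eq:mean}
|E_t(x)|\le\Lambda s+\fint_{B(x,s)}|E_t|.
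\end{equation}
Indeed, by Newton's theorem, $E_t(x)-\fint_{B(x,s)}E_t$ is the convolution of $\dv E_t$ with a kernel supported in $B_s$ and bounded by $\sigma_d^{-1}|y|^{1-d}$. Moreover, $|\dv E_t|=|\rho_t-\mu|\le\Lambda$.

Second, in the sense of distributions,
\begin{equation}\label{eq:z}
\partial_tz+\dv(zE)\le-mz.
\end{equation}
To see this, note that $\rho$ and $\dv E$ are bounded and that $E\in L^\infty_tH^1_x$. The DiPerna--Lions renormalization property \cite{DL} then gives
\[
\partial_t\beta(\rho)+\dv(\beta(\rho)E)=(\beta(\rho)-\rho\beta'(\rho))(\rho-\mu)\qquad\text{for }\beta\in C^1.
\]
Let $\beta(s)\to(m-s)_+$ uniformly, with $\beta'(s)\to-\mathbf 1_{s<m}$ pointwise and boundedly. The right-hand side tends to $m\mathbf 1_{\rho<m}(\rho-\mu)\le-mz$.

Recall that a weight $\omega$ belongs to $A_1$, with constant $C$, if $\fint_B\omega\le C\essinf_B\omega$ for all balls $B$. Let $\Mx$ be the uncentered Hardy--Littlewood maximal operator, which is bounded on $L^2(\T^d)$. The Coifman--Rochberg theorem \cite{CoR} states that $(\Mx G)^{1/2}\in A_1$, with a dimensional constant, whenever $\Mx G$ is finite almost everywhere.

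\begin{lemma}[Localized hole filling]\label{lem:scale}
There is a positive, periodic, $1$-Lipschitz function $r$, independent of time, such that:
\begin{enumerate}
\item[(i)] $|E_0|\le Cr$ and $\int r^2\le CF_\mu(\rho_0)$;
\item[(ii)] $r^{1/2}\in A_1$, with a dimensional constant;
\item[(iii)] for almost every $t$, every $\theta\in(0,\frac12]$, and every periodic $f\ge0$,
\begin{equation}\label{eq:local-z}
\int z_t(x)\fint_{B(x,\theta r(x))}f(y)\,dy\,dx\le C\theta^{-d}e^{-mt}\int f.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Step 1: construction.}
Set
\[
G:=|E_0|+\int_0^\infty e^{\kappa t/2}|E_t|\,dt,\qquad r(x):=\essinf_{y\in\R^d}\big(\Mx G(y)+|x-y|\big).
\]
By \eqref{eq:standing}, $\|G\|_{L^2}\le(1+2/\kappa)\|E_0\|_{L^2}$. The function $r$ is periodic and $1$-Lipschitz, and $0<\int G\le r\le\Mx G$ almost everywhere. Hence $\int r^2\le CF_\mu(\rho_0)$.

For each $x$ there is $y$ with $\Mx G(y)+|x-y|<2r(x)$. Therefore
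\begin{equation}\label{eq:G}
\fint_{B(x,s)}G\le2r(x)\qquad\text{for all }s\ge2r(x).
\end{equation}
Together with \eqref{eq:mean}, this gives $|E_0|\le2(\Lambda+1)r$, proving (i).

\step{Step 2: the weight condition.}
Let $B$ be a ball of radius $s$, and put $a:=\inf_Br$. If $a\ge s/2$, then $r\le5a$ on $B$. If $a<s/2$, the definition of $r$ gives $\essinf_{2B}\Mx G\le2a$, and so
\[
\fint_Br^{1/2}\le2^d\fint_{2B}(\Mx G)^{1/2}\le C_d\,a^{1/2}.
\]
This proves (ii).

\step{Step 3: confinement of the defect.}
Fix $x$, write $r=r(x)$, and let $B:=B(x,Lr)$ with $L\ge4$. For $\ep\in(0,1]$, apply \eqref{eq:mean} at the points of $B$ with $s=\ep Lre^{-\kappa t/(2d)}$. Using \eqref{eq:G}, we obtain
\[
\int_0^\infty\sup_B|E_t|\,dt\le\frac{2d\Lambda}\kappa\,\ep Lr+\Big(\frac2\ep\Big)^d\fint_{2B}G\le\frac{Lr}2,
\]
provided that $\ep$ is chosen small and then $L$ large, depending only on $(d,m,M)$.

Define
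\[
\varphi_t(y):=\Big(Lr-\int_0^t\sup_B|E_\tau|\,d\tau-|y-x|\Big)_+.
\]
This Lipschitz function vanishes outside $B$, satisfies $\partial_t\varphi+E\cdot\nabla\varphi\le0$, and is at least $r$ on $B(x,r)$. Testing \eqref{eq:z} with $\varphi$ and using $z\le m$ gives $\int_{\R^d}z_t\varphi_t\le me^{-mt}\int_{\R^d}\varphi_0$. Hence, for almost every $t$,
\begin{equation}\label{eq:ball-z}
\int_{B(x,r(x))}z_t\le Ce^{-mt}r(x)^d.
\end{equation}
Both sides are continuous in $x$, so the exceptional set of times can be taken independent of $x$.

Finally, if $|x-y|<\theta r(x)$ with $\theta\le\frac12$, then $\frac12r(x)\le r(y)\le\frac32r(x)$ and $x\in B(y,r(y))$. By Fubini's theorem and periodicity, the left-hand side of \eqref{eq:local-z} is at most
\[
C\int f(y)\,(\theta r(y))^{-d}\int_{B(y,r(y))}z_t(x)\,dx\,dy.
\]
Thus (iii) follows from \eqref{eq:ball-z}.
\end{proof}

\subsection{Proof of the upper bound}\label{ssec:upper}

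We measure the field in units of $r$. Put
\[
d\nu:=r^2\,dx,\qquad|\nu|:=\nu(\T^d),\qquad U_t:=E_t/r,\qquad Sf:=r^{-1}(I-\Pi)(rf).
\]
Since $E_t$ is a gradient, $SU_t=0$. The following estimate is the argument of \cite{RW,IS} applied to $S$.

\begin{lemma}[Commutator estimate]\label{lem:comm}
Let $0<\eta\le\frac14$, $q:=2+\eta$, and $q':=q/(q-1)$. If $U$ is bounded and $SU=0$, then
\[
\|S(|U|^\eta U)\|_{L^{q'}(\nu)}\le C_d\,\eta\,\|U\|_{L^q(\nu)}^{q-1}.
\]
\end{lemma}

\begin{proof}
A Calder\'on--Zygmund operator is bounded on $L^s(\omega\,dx)$ for $1<s<\infty$ and $\omega\in A_1$, with a norm that depends on $\omega$ only through its $A_1$ constant \cite{CF}. Apply this to $\Pi$, with $s=3/2$ and $\omega=r^{1/2}$. It says precisely that $S$ is bounded on $L^{3/2}(\nu)$. Since $S$ is symmetric with respect to $\nu$, duality and interpolation bound it on $L^s(\nu)$ for all $s\in[\frac32,3]$, by a dimensional constant.

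Normalize $\|U\|_{L^q(\nu)}=1$, and let $\psi$ be a bounded field with $\|\psi\|_{L^q(\nu)}=1$. The function
\[
\Phi(\zeta):=\int S(|U|^\zeta U)\cdot|\psi|^{\eta-\zeta}\psi\,d\nu
\]
is holomorphic near the disk $|\zeta|\le\frac14$, and $\Phi(0)=0$. For $s:=q/(1+\operatorname{Re}\zeta)\in[\frac32,3]$, the fields $|U|^\zeta U$ and $|\psi|^{\eta-\zeta}\psi$ have norm one in $L^s(\nu)$ and $L^{s'}(\nu)$, respectively. Hence $|\Phi|\le C_d$ on the disk. The Schwarz lemma gives $|\Phi(\eta)|\le4C_d\eta$, and we take the supremum over $\psi$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rate}]
Let $q=2+\eta$, with $\eta\in(0,\frac14]$ to be chosen, and set
\[
Y(t):=\int|U_t|^q\,d\nu,\qquad N(t):=\int z_t|U_t|^q\,d\nu.
\]
By Lemma~\ref{lem:scale}(i), $Y(0)\le C|\nu|$ and $|\nu|\le CF_\mu(\rho_0)$. The estimates below hold for almost every $t$, and the constants $C_1,C_2$ do not depend on $\eta$.

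\step{Step 1: evolution of $Y$.}
Put $V:=S(|U|^\eta U)$. Since $S$ is symmetric and $SU=0$, we have $\int U\cdot V\,d\nu=0$. By \eqref{eq:E},
\[
\frac1qY'=-\int\rho|U|^q\,d\nu+\int\rho\,U\cdot V\,d\nu=-mY-\int(\rho-m)|U|^q\,d\nu+\int(\rho-m)\,U\cdot V\,d\nu.
\]
We use $|U\cdot V|\le|U|^q+|V|^{q'}$, together with $|\rho-m|-(\rho-m)=2z$ and $|\rho-m|\le\Lambda$. As $q'\ge3/2$, Lemma~\ref{lem:comm} yields
\begin{equation}\label{eq:Y}
Y'\le-(qm-C_1\eta^{3/2})Y+2qN.
\end{equation}

\step{Step 2: the defect.}
Let $\theta\in(0,\frac12]$. On $B(x,\theta r(x))$, the function $r$ is comparable to $r(x)$. Taking $f=r^2$ and $\theta=\frac12$ in \eqref{eq:local-z} therefore gives
\begin{equation}\label{eq:znu}
\int z_t\,d\nu\le Ce^{-mt}|\nu|.
\end{equation}
Next, \eqref{eq:mean} with $s=\theta r(x)$ and Jensen's inequality give
\[
r(x)^2|U(x)|^q\le C\theta^qr(x)^2+C\fint_{B(x,\theta r(x))}r^2|U|^q.
\]
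Multiply by $z_t$ and integrate. By \eqref{eq:local-z} and \eqref{eq:znu},
\begin{equation}\label{eq:N}
N(t)\le C_2e^{-mt}\big(\theta^q|\nu|+\theta^{-d}Y(t)\big).
\end{equation}

\step{Step 3: closing the estimates.}
Let $\gamma:=(1+q/d)m$. Since $d\ge2$, we have $qm-\gamma\ge\eta m/2$. Fix $\eta$ so that $C_1\eta^{3/2}\le\eta m/8$, and then fix $K\ge1$ so that $2qC_2K^{-d}\le\eta m/8$. The choice $\theta=Ke^{-mt/d}$ is allowed for $t\ge t_0:=(d/m)\log(2K)$. For such $t$, \eqref{eq:Y} and \eqref{eq:N} give
\[
Y'\le-(\gamma+\eta m/4)Y+Ce^{-\gamma t}|\nu|.
\]
On $[0,t_0]$, the trivial bound $N\le mY$ and \eqref{eq:Y} give $Y\le C|\nu|$. By Gr\"onwall's lemma and \eqref{eq:N}, we conclude that $Y(t)+N(t)\le Ce^{-\gamma t}|\nu|$ on $[0,\infty)$.

H\"older's inequality and \eqref{eq:znu} now yield
\[
\int z_t|E_t|^2\,dx=\int z_t|U_t|^2\,d\nu\le N(t)^{2/q}\Big(\int z_t\,d\nu\Big)^{1-2/q}\le Ce^{-(1+2/d)mt}F_\mu(\rho_0).
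\]
Inserting this in \eqref{eq:defective}, we find
\[
F_\mu(\rho_t)\le e^{-2mt}\Big(1+C\int_0^te^{(1-2/d)ms}\,ds\Big)F_\mu(\rho_0)\le C\,\Xi_d(mt)F_\mu(\rho_0).\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

We open a small spherical hole at a place where $\mu$ is close to $m$ in mean square. We then compare the solution with an explicit one by the usual modulated-energy argument; cf.\ \cite[Section~2.2]{CR}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate}]
\underline{Step 1: a shrinking hole.}
Let $d\ge1$. Take a ball $B$ of radius $R<1/4$, and use its center as the origin. With $b(t):=(2e^{mt}-1)^{-1}$, define
\[
\bar E_t(x):=-\frac md\,x\,\min\Big\{1,\ b(t)\Big(\frac{R^d}{|x|^d}-1\Big)_+\Big\}.
\]
This is a gradient field that vanishes outside $B$ and is Lipschitz in $(t,x)$, with $|\bar E|\le mR$ and $|\nabla\bar E|\le C_dm$. Let $\bar\rho:=m+\dv\bar E$. Then $\bar\rho=0$ where the minimum equals $1$, and $\bar\rho=m(1+b)$ in the rest of $B$. Since $b'=-mb(1+b)$, we have
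\begin{equation}\label{eq:model}
\partial_t\bar E=-\bar\rho\bar E\quad\text{a.e.}
\end{equation}
In the variable $y=(|x|/R)^d$,
\[
\|\bar E_t\|_{L^2}^2=\frac{m^2R^2|B|}{d^2}\int_0^1\min\{y,b(1-y)\}^2y^{-\alpha}\,dy.
\]
The minimum is at least $b/4$ for $b/4\le y\le1/2$, and $\frac12e^{-mt}\le b\le e^{-mt}$. Hence
\begin{equation}\label{eq:model-ratio}
\frac{\|\bar E_t\|_{L^2}^2}{\|\bar E_0\|_{L^2}^2}\ge\frac{b^2}{16}\int_{b/4}^{1/2}y^{-\alpha}\,dy\ge c_d\,\Xi_d(mt).
\end{equation}

\step{Step 2: comparison with the true flow.}
Since $\dv\bar E_0\ge-m$, the function $\rho_0:=\mu+\dv\bar E_0$ is a bounded probability density, and its field is $\bar E_0$. Let $\rho$ be the corresponding solution, and set $Z:=E-\bar E$. This is a gradient field with $Z_0=0$, and $\rho-\bar\rho=\dv Z+\mu-m$. By \eqref{eq:E} and \eqref{eq:model},
\[
\frac12\frac d{dt}\|Z\|_{L^2}^2=-\int\rho|Z|^2-\int(\dv Z+\mu-m)\,Z\cdot\bar E.
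\]
As $Z$ is a gradient, $(\dv Z)Z=\dv(Z\otimes Z-\frac12|Z|^2I)$. After an integration by parts, the right-hand side is therefore at most
\[
C_dm\|Z\|_{L^2}^2+mR\,\|\mu-m\|_{L^2(B)}\|Z\|_{L^2}.
\]
Gr\"onwall's lemma gives
\[
\|E_t-\bar E_t\|_{L^2}\le C(d,m,t)\Big(\fint_B|\mu-m|^2\Big)^{1/2}\|\bar E_0\|_{L^2}.
\]
Because $m=\essinf\mu$, the Lebesgue differentiation theorem provides balls for which the average on the right is arbitrarily small. For each fixed $t$, \eqref{eq:model-ratio} then implies $\Gamma_\mu(t)\ge c_d\,\Xi_d(mt)$.
\end{proof}

\section{Open problems and future directions}\label{sec:open}

\noindent\textbf{Individual and unbounded targets.}\quad
Theorem~\ref{thm:PL} gives the best constant that depends only on $(d,m,M)$, and a particular target may admit a larger one. By \eqref{eq:asymp}, no information survives at $M=\infty$ when $d\ge2$. We do not know which unbounded targets satisfy a global PL inequality.

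\medskip\noindent\textbf{Cases of equality.}\quad
The construction of $(\mu_*,\rho_*)$ can be carried out in several disjoint balls of different radii at once, and equality in \eqref{eq:PL} persists. It would be interesting to know whether, for $d\ge2$, every nontrivial case of equality arises from a family of such balls.

\end{document}
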